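\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ov}{\overline}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fpb}{\ov{\mathbb{F}}_p}
\newcommand{\Qnr}{\Q_p^{\rm nr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\mdd}{\operatorname{mdd}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
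\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Gonality and low degree points of curves over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible gonalities of a curve of genus $g\geq 2$ with a rational point over a given number field: every integer $d$ with $2\leq d\leq g$ occurs. The curves we construct are defined over $\Q$ and have only finitely many points of degree less than $d$, so the same answer holds for the minimum density degree. In particular, the Riemann--Roch bound for these two invariants is attained over $\Q$ in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

\subsection{Introduction}
This paper is about the relation between the genus of a curve over a number field and the degrees of its rational functions and of its algebraic points.

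Let $X$ be a smooth, projective, geometrically connected curve of genus $g\geq 2$ over a field $K$. Its {\it gonality}, $\gon_K(X)$, is the least degree of a non-constant morphism $X\to \PP^1$ defined over $K$. When $K$ is a number field, its {\it minimum density degree}, $\mdd_K(X)$, is the least $e$ such that $X$ has infinitely many closed points of degree $e$. Suppose that $X$ has a rational point $x$. Then $K_X-(g-2)x$ moves in a pencil, and together with Faltings' theorem this gives
\begin{equation}
\label{basic}
2\leq \mdd_K(X)\leq \gon_K(X)\leq g.
\end{equation}
Which of the values allowed by \eqref{basic} occur, for given $g$ and $K$?

Over $\mathbb{C}$ the gonality is at most $\lfloor (g+3)/2\rfloor$. The value $g$ is attained in every genus if one is free to choose the ground field \cite[Prop.~A.1]{Po}; for finite fields see \cite{FGH} and \cite{Ve}. Over a fixed number field the difficulty is to find curves at all. The moduli space $M_g$ is of general type for $g\geq 24$ (\cite{HM}, \cite{EH}), so its rational points are not expected to be dense, and generic examples cannot be specialized. Smooth plane curves have gonality $O(\sqrt g)$, and so do the curves on $E\times\PP^1$ used by G.~Smith and I.~Vogt in \cite{SV} to prescribe the gonality and the minimum density degree. Brill--Noether general curves over $\Q$ were constructed by E.~Arbarello, A.~Bruno, G.~Farkas and G.~Sacc\`a \cite{ABFS}; their generality gives $\gon_{\Q}\geq\lfloor (g+3)/2\rfloor$. On the classification of curves with given minimum density degree we refer to \cite{KV} and \cite{VV}. As far as we know, the above question had not been answered for any number field. We prove the following.

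\begin{thm}
\label{main}
Let $K$ be a number field and let $2\leq d\leq g$. There exists a smooth, projective, geometrically connected curve $X$ over $\Q$, of genus $g$ and with a rational point, such that
$$
\gon_{\Q}(X)=\gon_K(X)=\mdd_{\Q}(X)=\mdd_K(X)=d.
$$
\end{thm}

For instance, in every genus $g\geq 2$ there is a curve over $\Q$ having a rational point and only finitely many points of degree less than $g$. Curves without rational points can have gonality greater than $g$; we do not treat them here.

Theorem~\ref{main} is a consequence of the more precise Theorem~\ref{mainp}. The lower bounds come from a single prime $p$. Our curves are covers of an elliptic curve of positive rank, and their reduction modulo $p$ has a component $Y$ of genus $d$ on which inertia acts through a cyclic group of order $d$. A family of divisors of degree less than $d$ would specialize to an invariant pencil on $Y$, or to an invariant abelian variety having a translate in its theta divisor. We show that neither exists; the outcome is Theorem~\ref{lower}. We must then deform $Y$ over $\Q$ to a curve of any given genus $g\geq d$ without losing a pencil of degree $d$. This takes two constructions, according to the sign of the Brill--Noether number $2d-g-2$.

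Several ingredients come from earlier work. The linear systems of Subsection~\ref{ruled}, on the ruled surface given by a non-torsion line bundle, were used by G.~Farkas and N.~Tarasca \cite{FT} to obtain Brill--Noether general pointed curves. Restricting the degrees of points by means of a special fiber is the method of \cite{Cl} and \cite{CV}. Our reduction of divisors is an elementary case of the specialization of \cite{Ba} and \cite{AB}. Faltings' theorem is applied to low degree points as in \cite{AH} and \cite{Fr}. Adjusting a Newton polygon to reach a prescribed genus is a known device; see for example \cite{Ve}.

There are three sections. The rest of this one collects the results we quote and fixes the notation. Section~\ref{lowersec} proves the lower bounds, and Section~\ref{constrsec} constructs the curves.

\subsection{Points of low degree}
For a curve $X$ with a rational point we denote by $W_e(X)\subset\Pic^e(X)\cong \Jac(X)$ the locus of effective classes of degree $e$. We shall apply to it the following theorem of G.~Faltings \cite{Fa}.

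\begin{thm}
\label{faltings}
Let $W$ be a closed subvariety of an abelian variety over a number field $K$. Then $W(K)$ is a finite union of sets $x+A(K)$, where $x\in W(K)$ and $A$ is an abelian subvariety defined over $K$ such that $x+A\subset W$.
\end{thm}

\subsection{Newton polygons}
\label{newton}
Consider a germ of plane curve $\sum c_{ih}u^iz^h=0$ in characteristic zero, whose Newton polygon $\Gamma$ meets both axes. It is {\it non-degenerate} if the one-variable polynomial attached to each edge of $\Gamma$ has no multiple non-zero root. In that case:
\begin{enumerate}[(A)]
\item an edge of lattice length $r$ corresponds to exactly $r$ geometric branches;
\item the $\delta$-invariant is the number $\delta(\Gamma)$ of lattice points $(i,h)$ with $i,h\geq 1$ lying on or below $\Gamma$.
\end{enumerate}
Part (A) is the Newton--Puiseux construction. Part (B) follows from it by Kouchnirenko's formula for the Milnor number \cite{Ko}, Milnor's formula \cite[Thm.~10.5]{Mi} and Pick's formula.

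\begin{example}
\label{polygons}
Let $\beta\geq 1$ and $k\geq 0$ be integers. Write $k=3t+\epsilon$ with $\epsilon\in\{0,1,2\}$, set $l=k+\epsilon$, and assume $l\leq \beta$. Let $\Gamma(\beta,0)$ be the segment from $(0,\beta)$ to $(\beta,0)$. For $k>0$ let $\Gamma(\beta,k)$ be the broken line through
$$
(0,\beta),\qquad (\beta-l,\,l),\qquad (\beta+2-t,\,t),\qquad (\beta+3,\,0),
$$
the last point being omitted if $t=0$. The successive slopes are $-1$, $-\frac{t+\epsilon}{t+\epsilon+1}$ and $-\frac{t}{t+1}$, so this line is convex. It meets $i+h=\beta+1$ at height $2t+\epsilon$ and $i+h=\beta+2$ at height $t$. Therefore, for every $k\geq 0$,
\begin{equation}
\label{deltaeq}
\delta(\Gamma(\beta,k))=\binom{\beta}{2}+(2t+\epsilon)+t=\binom{\beta}{2}+k.
\end{equation}
\end{example}

\subsection{An elliptic ruled surface}
\label{ruled}
From here until Subsection~\ref{proofmain} we fix an integer $d\geq 3$.

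Let $E$ be the elliptic curve $v^2+v=u^3-u$ over $\Q$. It has a smooth model $\cE$ over $\Z[1/37]$, and its point $(0,0)$ has infinite order. Fix a prime $\ell\nmid 37d$ and a non-zero multiple $T$ of $(0,0)$ which reduces to the origin modulo $\ell$. For $b\in\Z$ we write $[b]$ for the section $bT$, viewed as a divisor on $\cE$ or on any of its fibers.

For every $b\geq 0$ there is a function $f_b\in\Q(E)$ with
\begin{equation}
\label{divf}
\dv f_b=[b]+(b-1)[0]-b[1].
\end{equation}
We scale $f_b$ so that \eqref{divf} holds on $\cE$, and we take $f_0=f_1=1$.

Let $y$ be an indeterminate. On a small open set $U\subset\cE$ pick local equations $\tau$ for $[1]-[0]$ and $\theta_0$ for $[0]$, and set
$$
s=y/\tau,\qquad\qquad \theta_b=\theta_0f_b\tau^b .
$$
Then $\theta_b$ is a local equation for $[b]$, and
\begin{equation}
\label{local}
\theta_0\cdot f_by^b=\theta_bs^b .
\end{equation}
The schemes $U\times\PP^1$, with fiber coordinate $s$, glue to a $\PP^1$-bundle $\cS\to\cE$. Since $s$ is well defined up to a unit, $\cS$ has two disjoint sections, $s=0$ and $s=\infty$.

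\begin{lemma}
\label{ruledlm}
Let $S$ be the fiber of $\cS$ over a field, let $g\geq 1$, and let $C\subset S$ be defined by $\sum_{b=0}^gc_b\theta_bs^b=0$, regarded as a form of degree $g$ on the fibers, where the $c_b$ are constants and $c_0c_g\neq 0$.
\begin{enumerate}[{\rm (A)}]
\item $C$ meets $s=0$ at a single point $P$, over the origin, and $s=\infty$ at a single point $Q$, over $gT$. These are smooth rational points of $C$, with local parameters $s$ and $1/s$ respectively.
\item If $C$ is smooth, it is geometrically connected of genus $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (A) holds because $\theta_0$ and $\theta_g$ each have one simple zero.

Let $J$ be the numerical class of the section $s=0$ and $R$ that of a ruling. As $[1]-[0]$ has degree zero, $J^2=0$ and $K_S\equiv -2J$. We have $C\cdot R=g$ and $C\cdot J=1$, hence $C\equiv gJ+R$. This class is ample by Nakai's criterion, so $C$ is geometrically connected. Finally, $C^2+K_S\cdot C=2g-2$.
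\end{proof}

\section{Specializing divisors to a cyclic cover}
\label{lowersec}

\subsection{The cyclic cover and its theta divisor}
Let $\cY\subset\cS$ be defined by
$$
\theta_0+\theta_ds^d=0.
$$
The group $\mu_d$ acts on $\cY$ by multiplying $s$. For a prime $p\nmid 37d$ we denote by $Y_p$ the fiber of $\cY$ over $\Fpb$.

Suppose that $dT\neq 0$ modulo $p$. At a point of $Y_p$ where $s\neq 0,\infty$ neither $\theta_0$ nor $\theta_d$ vanishes, so the derivative of the equation with respect to $s$ is not zero. By Lemma~\ref{ruledlm}, $Y_p$ is a smooth connected curve of genus $d$. The group $\mu_d$ fixes the points $P$ and $Q$, and acts freely on
$$
Y_p^{\circ}:=Y_p\smallsetminus\{P,Q\}.
$$
We write $\Theta_p=W_{d-1}(Y_p)-(d-1)P\subset\Jac(Y_p)$.

\begin{lemma}
\label{theta}
For all but finitely many primes $p$, the divisor $\Theta_p$ contains no translate of a non-zero $\mu_d$-stable abelian subvariety of $\Jac(Y_p)$.
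\end{lemma}
\begin{proof}
We compare $p$ with the prime $\ell$. Modulo $\ell$ the sections $[0]$, $[1]$ and $[d]$ coincide. Hence the ruled surface is a product $E_{\ell}\times\PP^1$, and $Y_{\ell}$ has equation $\theta_0(1+cs^d)=0$ with $c$ a non-zero constant. So $Y_{\ell}$ is a nodal curve of compact type, made of one ruling and of $d$ disjoint copies of $E_{\ell}$, and $\mu_d$ permutes these copies transitively.

Let $B$ be obtained from $\Spec\Z[1/37d,\zeta_d]$ by removing the finitely many primes, other than those over $\ell$, at which $dT$ reduces to zero. Over $B$ the family $\cY$ is a flat family of curves of compact type. Its Jacobian $\cJ\to B$ is thus a principally polarized abelian scheme, with an automorphism $\sigma$ induced by $\zeta_d$. Let $\Theta\subset\cJ$ be the closure of the divisor $W_{d-1}-(d-1)P$ of the generic fiber. It is a relative effective divisor inducing the polarization, and its fiber over a prime $p\neq\ell$ is $\Theta_p$. Over $\ell$ the Jacobian is $E_{\ell}^d$ with the product polarization, so the fiber of $\Theta$ has the form
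\begin{equation}
\label{product}
\{x_1=a_1\}\cup\ldots\cup\{x_d=a_d\}\subset E_{\ell}^d .
\end{equation}

Consider the closed subset
$$
Z=\{(z,x)\in\Theta\times_B\cJ:\ z+\lambda x\in\Theta,\ \ \forall\lambda\in\Z[\sigma]\}.
$$
The points of $\Theta$ over which the proper map $Z\to\Theta$ has a fiber of positive dimension form a closed set. Let $\Sigma\subset B$ be its image, which is closed too.

We claim that $\Sigma$ contains no prime over $\ell$. Otherwise, over an uncountable algebraically closed field of characteristic $\ell$, there is a point $(z,x)\in Z$ with $x$ of infinite order. Let $A$ be the identity component of the closure of the group $\Z[\sigma]x$. It is a non-zero $\sigma$-stable abelian subvariety of $E_{\ell}^d$, and $z+A$ lies in \eqref{product}. Since $A$ is irreducible, its projection to one of the factors is zero. As $\sigma$ permutes the factors transitively, all projections of $A$ are zero. This is a contradiction, and the claim follows.

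Therefore $\Sigma$ is finite. If $z+A\subset\Theta_p$ with $A$ non-zero and $\mu_d$-stable, then $\{z\}\times A\subset Z$, so $p$ lies under a point of $\Sigma$.
\end{proof}

\begin{defi}
\label{gooddef}
A prime $p$ is {\it good} if $p\nmid 37d$, the order of $T$ modulo $p$ is at least $d^2$, and the conclusion of Lemma~\ref{theta} holds for $p$.
\end{defi}

As $T$ has infinite order, all but finitely many primes are good.

\subsection{Adapted polynomials}
We denote by $v_p$ the $p$-adic valuation and by $\Qnr$ the maximal unramified extension of $\Q_p$.

\begin{defi}
\label{adapted}
A polynomial $F\in\Q(E)[y]$ is {\it $p$-adapted} if it has the form
$$
F=1+pf_dy^d+\sum_{1\leq b\leq j}c_{bj}f_by^j,\qquad c_{bj}\in\Q,\quad v_p(c_{bj})>j/d .
$$
If moreover $F$ is irreducible over $\ov{\Q}(E)$, we denote by $X_F$ the smooth, projective, geometrically connected curve over $\Q$ whose function field is $\Q(E)[y]/(F)$.
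\end{defi}

The main result of this section puts no restriction on the genus of $X_F$.

\begin{thm}
\label{lower}
Let $p$ be a good prime and let $F$ be $p$-adapted and irreducible over $\ov{\Q}(E)$.
\begin{enumerate}[{\rm (A)}]
\item The gonality of $X_F$ over $\Qnr$ is at least $d$.
\item Over every number field that embeds in $\Qnr$, the curve $X_F$ has only finitely many closed points of degree less than $d$.
\end{enumerate}
\end{thm}

The proof is given in Subsection~\ref{prooflower}.

\subsection{Reduction of divisors}
Let $p$ and $F$ be as in Theorem~\ref{lower}. To lighten the notation we set
$$
X=X_F,\qquad Y=Y_p,\qquad Y^{\circ}=Y_p^{\circ},\qquad L=\Qnr .
$$
Let $\cO$ be the valuation ring of $\ov L$, and fix $\varpi\in\cO$ with $\varpi^d=p$.

\begin{lemma}
\label{reduction}
There is a homomorphism $\rho:\Div(X_{\ov L})\to\Div(Y^{\circ})$ with the following properties.
\begin{enumerate}[{\rm (A)}]
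\item\label{r1} The image of a point is either a point or zero, and every point of $Y^{\circ}$ is the image of a point.
\item\label{r2} The image of a principal divisor is principal.
\item\label{r3} There is a surjective character $\chi:\operatorname{Gal}(\ov L/L)\to\mu_d$ such that $\rho(\gamma D)=\chi(\gamma)\rho(D)$ for every $\gamma$ and every $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cE^{\circ}$ be the complement of $[0]\cup[d]$ in $\cE_{\cO}$. Consider the $\mathbb{G}_m$-bundle over $\cE^{\circ}$ having $w=\varpi s$ as local fiber coordinate. We have
$$
f_by^j=\varpi^{-j}(f_b\tau^j)w^j,
$$
and $f_b\tau^j$ is a local equation for $[b]+(b-1-j)[0]+(j-b)[1]$. It is therefore regular on $\cE^{\circ}$ if $b\leq j$, and it is a unit if $b=j=d$. By Definition~\ref{adapted}, $F$ is a regular function on this bundle, and modulo the maximal ideal of $\cO$
$$
F\equiv 1+(\theta_d/\theta_0)w^d .
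$$
So the special fiber of the scheme $\{F=0\}$ is $Y^{\circ}$, and along it $\{F=0\}$ is \'etale over $\cE^{\circ}$. Let $\cU\subset\{F=0\}$ be the open set where it is \'etale over $\cE^{\circ}$. Then $\cU$ is smooth over $\cO$, its special fiber is $Y^{\circ}$, and its generic fiber is an open subset of $X_{\ov L}$.

For $x\in X(\ov L)$ let $\rho(x)$ be the reduction of $x$ if $x\in\cU(\cO)$, and let $\rho(x)=0$ otherwise. Property (\ref{r1}) follows from Hensel's lemma.

Let $f$ be a non-zero rational function on $X_{\ov L}$. Pick a finite extension of $L(\varpi)$ over which $f$ and all its zeros and poles are defined, and work over its valuation ring, which is discrete. As $Y^{\circ}$ is integral, we can multiply $f$ by a constant so that it has order zero along $Y^{\circ}$. The components of $\dv f$ on $\cU$ which meet $Y^{\circ}$ are then sections, and they meet it transversally. Hence $\rho(\dv f)=\dv(f_{|Y^{\circ}})$, which proves (\ref{r2}).

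Finally, a point of $X(\ov L)$ lies in $\cU(\cO)$ exactly when its image in $E$ lies in $\cE^{\circ}(\cO)$ and $\varpi s$ is a unit at it. An element $\gamma\in\operatorname{Gal}(\ov L/L)$ preserves these conditions and acts trivially on the residue field. Since
$$
\varpi\,\gamma(s)=\frac{\varpi}{\gamma(\varpi)}\,\gamma(\varpi s),
$$
property (\ref{r3}) holds with $\chi(\gamma)=\varpi/\gamma(\varpi)$. This character is surjective because $[L(\varpi):L]=d$.
\end{proof}

\begin{prop}
\label{rigid}
Let $D$ be an effective divisor of degree $e<d$ on $X_L$, and let $A\subset\Jac(X_L)$ be an abelian subvariety defined over $L$ such that $[D]+A\subset W_e(X_L)$. Then $A=0$ and $h^0(X_L,D)=1$.
\end{prop}
\begin{proof}
Let $\cD$ be the set of effective divisors on $X_{\ov L}$ whose class lies in $[D]+A(\ov L)$. For $D'\in\cD$ the divisor $\rho(D')$ is effective of degree at most $e$. By Lemma~\ref{reduction}~(\ref{r3}), $\rho(D)$ is $\mu_d$-invariant. Every orbit in $Y^{\circ}$ has $d$ points, hence
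\begin{equation}
\label{rhoD}
\rho(D)=0.
\end{equation}

Let $H\subset\Jac(Y)$ be the subgroup generated by $P-Q$. It is finite, because $Y$ is a curve over $\Fpb$. By Lemma~\ref{reduction}~(\ref{r2}), $\rho$ induces a homomorphism
$$
\ov\rho:\Pic(X_{\ov L})\longrightarrow\Pic(Y^{\circ})=\Pic(Y)/\langle P,Q\rangle=\Jac(Y)/H .
$$
We claim that $\ov\rho(A(\ov L))=0$. Let $\Lambda\subset\Jac(Y)$ be the preimage of this group. It is $\mu_d$-stable, as $A$ is defined over $L$. Every point of $A(\ov L)$ is the class of $D'-D$ for some $D'\in\cD$. So, by \eqref{rhoD}, every element of $\Lambda$ is congruent modulo $H$ to a class
$$
\rho(D')-(\deg\rho(D'))P,
$$
and this class lies in $\Theta_p$ because $e\leq d-1$. Thus $\Lambda\subset\Theta_p+H$. The identity component of the closure of $\Lambda$ is a $\mu_d$-stable abelian subvariety; being irreducible, it is contained in a single translate of $\Theta_p$. As $p$ is good, this subvariety is zero, that is, $\Lambda$ is finite. Now $\ov\rho(A(\ov L))$ is finite and divisible, so the claim is proved.

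It follows that for every $D'\in\cD$ we have, on $Y$,
$$
\rho(D')\sim aP+bQ\qquad\text{for some } a,b\in\Z \text{ with } 0\leq a+b\leq e .
$$
Since $H$ is finite, there are only finitely many such classes.

Assume now that $A\neq 0$ or $h^0(X_L,D)\geq 2$. Then $\cD$ is an infinite closed subset of the $e$-th symmetric product of $X_{\ov L}$. The union of the supports of its members is closed and infinite, so it is all of $X_{\ov L}$. By Lemma~\ref{reduction}~(\ref{r1}) the divisors $\rho(D')$ cover $Y^{\circ}$; in particular there are infinitely many of them. Hence $h^0(Y,aP+bQ)\geq 2$ for some $a,b$ with $a+b\leq e$.

The group $\mu_d$ acts on $H^0(Y,aP+bQ)$, and $p\nmid d$, so there are two independent eigenvectors. They give two distinct $\mu_d$-invariant members of $|aP+bQ|$. These have degree less than $d$, so they are supported on $\{P,Q\}$. Taking their difference we get $i(P-Q)\sim 0$ with $0<i<d$. Pushing forward to the elliptic curve, we find $idT=0$ modulo $p$. This is impossible, since $T$ has order at least $d^2$ modulo $p$.
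\end{proof}

\subsection{Proof of Theorem~\ref{lower}}
\label{prooflower}
By Proposition~\ref{rigid} with $A=0$, no effective divisor of degree less than $d$ on $X_L$ moves in a pencil. This is part (A).

Let $K\subset L$ be a number field, and suppose that $X_K$ has infinitely many closed points of some degree $e<d$. By part (A) they are pairwise linearly inequivalent, so they give infinitely many $K$-points of $W_e(X)$. We use one of them to identify $\Pic^e(X_K)$ with $\Jac(X_K)$. By Theorem~\ref{faltings}, infinitely many of these points lie in one translate, contained in $W_e(X)$, of an abelian subvariety $A$ defined over $K$. Then $A\neq 0$, and $[D]+A\subset W_e(X)$ for one of our closed points $D$. This contradicts Proposition~\ref{rigid}.
\qed

\section{Curves of every genus with a pencil of degree $d$}
\label{constrsec}

\subsection{The case $d\leq g\leq 2d-2$}
Here we use curves on the ruled surface $S=\cS_{\Q}$.

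\begin{example}
\label{cyclic}
{\it The case $g=d$.} Let $F=1+pf_dy^d$. By \eqref{local} the corresponding curve in $S$ is $\theta_0+p\theta_ds^d=0$, which is smooth for the same reason as $Y_p$. By Lemma~\ref{ruledlm}, $F$ is irreducible over $\ov\Q(E)$, and $X_F$ has genus $d$ and a rational point $P$. The system $|K_{X_F}-(d-2)P|$ gives a non-constant function of degree at most $d$ defined over $\Q$.
\end{example}

For $g>d$ we add two terms to $F$. The equation and the function below were found by taking the degeneracy locus of two sections of a rank two bundle, in the manner of \cite{La}, but the verification is direct.

\begin{prop}
\label{small}
Let $p$ be a prime and $d\leq g\leq 2d-2$. There is a $p$-adapted polynomial $F$, irreducible over $\ov\Q(E)$, such that $X_F$ has genus $g$, a rational point, and a non-constant function of degree at most $d$ defined over $\Q$.
\end{prop}
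\begin{proof}
By Example~\ref{cyclic} we can write $g=d+m$ with $1\leq m\leq d-2$. The function
$$
\frac{f_mf_d}{f_{g}}=\frac{\theta_m\theta_d}{\theta_0\theta_g}
$$
has divisor $[m]+[d]-[0]-[g]$, whose support does not contain $z_0:=(m+1)T$. Let $\kappa\in\Q^*$ be its value at $z_0$. For $c\in\Q^*$ set
$$
F=1+pf_dy^d+c\,(f_my^m+p\kappa f_gy^g).
$$
This is $p$-adapted as soon as $v_p(c)$ is large, so we are free to exclude finitely many values of $c$. By \eqref{local} the corresponding curve $C\subset S$ has equation
\begin{equation}
\label{Ceq}
H_0+cs^mH_1=0,\qquad H_0=\theta_0+p\theta_ds^d,\quad H_1=\theta_m+p\kappa\theta_gs^d .
\end{equation}

Let us show that $C$ is smooth for general $c$. By Lemma~\ref{ruledlm} it is smooth at its points $P$ and $Q$ on $s=0$ and $s=\infty$. Away from these sections the base points of the pencil \eqref{Ceq} are the common zeros of $H_0$ and $H_1$. There are finitely many, because $\kappa\theta_0\theta_g-\theta_m\theta_d$ is not identically zero and $H_0$ vanishes on no ruling. At each of them $\partial H_0/\partial s\neq 0$, so the general member is smooth there. It is smooth elsewhere by Bertini's theorem. By Lemma~\ref{ruledlm}, $F$ is irreducible over $\ov\Q(E)$ and $X_F=C$ has genus $g$ and a rational point.

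Consider on $C$ the function
\begin{equation}
\label{phieq}
\phi:=\frac{1+pf_dy^d}{f_{m+1}y^{m+1}}=\frac{H_0}{\theta_{m+1}s^{m+1}}=-\frac{cH_1}{\theta_{m+1}s}.
\end{equation}
Its poles can only be $P$, $Q$, or points over $z_0$; notice that $P$ and $Q$ do not lie over $z_0$. By the last expression in \eqref{phieq}, $\phi$ has at most a simple pole at $P$. By the middle one, it has a pole of order at most $d-m-1$ at $Q$.

By the choice of $\kappa$, the restrictions of $H_0$ and $H_1$ to the ruling over $z_0$ are proportional. Near this ruling we can thus write
$$
H_0=\lambda H_1+\theta_{m+1}G,
$$
where $\lambda$ is a non-zero constant and $G$ is a polynomial in $s$ with regular coefficients. Equation \eqref{Ceq} becomes $H_1(\lambda+cs^m)=-\theta_{m+1}G$, so that
$$
\phi=\frac{cG}{s(\lambda+cs^m)}.
$$
Hence over $z_0$ the function $\phi$ is regular away from the $m$ points where $s^m=-\lambda/c$. For general $c$ we have $H_1\neq 0$ at these points. They are then simple roots of the restriction of \eqref{Ceq} to the ruling, so $\theta_{m+1}$ is a local parameter on $C$ at each of them. By \eqref{phieq} they are simple poles of $\phi$.

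In conclusion $\phi$ is not constant, and $\deg\phi\leq 1+(d-m-1)+m=d$.
\end{proof}

\subsection{The case $g\geq 2d-1$}
Now the pencil will be given by $y$, and we work on $E\times\PP^1$. For $1\leq b\leq d$ we view $f_b$ as a section of $\cO_E(d[1])$. By \eqref{divf} its divisor of zeros is
\begin{equation}
\label{zeros}
(d-b)[1]+(b-1)[0]+[b].
\end{equation}

\begin{lemma}
\label{polylm}
Let $p$ be a prime and $N\geq d$. Let $\Gamma$ be a Newton polygon going from $(0,\beta)$ to $(\alpha,0)$, such that
\begin{enumerate}[{\rm (a)}]
\item $1\leq\beta\leq d-1$ and $(N,\beta)\neq(d,d-1)$;
\item $\alpha\leq N$, and $i+h\leq N-1$ for every vertex $(i,h)$ with $h>0$;
\item either $N>d$, or $\Gamma$ has an edge of lattice length one.
\end{enumerate}
Then there is a $p$-adapted polynomial $F$, irreducible over $\ov\Q(E)$, such that $X_F$ has a rational point, $y$ has degree $d$ on $X_F$, and the genus of $X_F$ is
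\begin{equation}
\label{genus}
1+d(N-1)-\binom d2-\delta(\Gamma).
\end{equation}
\end{lemma}
\begin{proof}
Let $M$ be the set consisting of the following monomials:
$$
1,\qquad f_dy^d,\qquad f_dy^{N-1}\ \ (\text{only if } N>d),\qquad f_{h+1}y^{N-i}\ \ \text{for every vertex } (i,h) \text{ of } \Gamma .
$$
By (a) and (b), every element of $M$ other than $1$ has the form $f_by^j$ with $1\leq b\leq j\leq N$ and $b\leq d$. We view the elements of $M$ as sections of $\cO_E(d[1])\boxtimes\cO_{\PP^1}(N)$, and consider the linear system they span. The $p$-adapted polynomials are Zariski dense in it: give $1$ the coefficient $1$, give $f_dy^d$ any coefficient in $p+p^2\Z$, and give the other monomials any coefficients in $p^N\Z$. So it suffices to study a general member $C$, defined over $\Q$. By adjunction its arithmetic genus is $1+d(N-1)$.

We begin with the base locus. The section $1$ vanishes only on $\{T\}\times\PP^1$ and on $E\times\{\infty\}$. On the first curve $f_dy^d$ does not vanish except at $y=0$ and possibly at $y=\infty$. On the second one $f_{\beta+1}y^N$ does not vanish except over $0$, over $(\beta+1)T$, and possibly over $T$. Hence the base locus is contained in
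$$
\{(T,0),\ \ (0,\infty),\ \ ((\beta+1)T,\infty),\ \ (T,\infty)\}.
$$
At $((\beta+1)T,\infty)$ the section $f_{\beta+1}y^N$ vanishes to order one. At $(T,\infty)$ the section $f_dy^{N-1}$ vanishes to order one if $N>d$, whereas $f_dy^d$ does not vanish if $N=d$. By Bertini's theorem, $C$ is smooth away from $(T,0)$ and $(0,\infty)$.

By (a) the function $f_d^N/f_{\beta+1}^d$ is not constant, so $f_dy^d$ and $f_{\beta+1}y^N$ are algebraically independent. Thus the system is not composed with a pencil. It has no fixed component, so $C$ is geometrically integral, again by Bertini's theorem. Its equation $F$ is irreducible over $\ov\Q(E)$, its normalization is $X_F$, and the degree of $y$ is $C\cdot(E\times\{\infty\})=d$.

Let $z$ be a local parameter of $E$ at $T$. By \eqref{zeros}, every element of $M$ vanishes to order at least $d$ at $(T,0)$, and the leading terms of $1$ and $f_dy^d$ are non-zero multiples of $z^d$ and $y^d$. As the coefficients are general, $(T,0)$ is an ordinary $d$-fold point, with $\delta$-invariant $\binom d2$.

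Let now $z$ be a local parameter of $E$ at $0$, and $u=1/y$. By \eqref{zeros}, at $(0,\infty)$ the section $f_by^j$ is $u^{N-j}z^{b-1}$ times a unit depending only on $z$. So the exponents of the elements of $M$ are the vertices of $\Gamma$, the point $(N,0)$, and points of height $d-1$. All of them lie on or above $\Gamma$, and distinct elements of $M$ have distinct exponents. Hence $C$ has Newton polygon $\Gamma$ at $(0,\infty)$. It is non-degenerate, because the coefficients at the vertices are general. By Subsection~\ref{newton} the $\delta$-invariant is $\delta(\Gamma)$, and \eqref{genus} follows.

It remains to find a rational point. If $N>d$, the coefficient of $y^N$ in $F$ is a multiple of $f_{\beta+1}$, so $((\beta+1)T,\infty)$ is a smooth rational point of $C$. Otherwise $\Gamma$ has an edge of lattice length one. Exactly one branch of $C$ at $(0,\infty)$ corresponds to it. This branch is fixed by the Galois group, so it is a rational point of $X_F$.
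\end{proof}

\begin{prop}
\label{large}
Let $p$ be a prime and $g\geq 2d-1$. There is a $p$-adapted polynomial $F$, irreducible over $\ov\Q(E)$, such that $X_F$ has genus $g$, a rational point, and a function of degree $d$ defined over $\Q$.
\end{prop}
\begin{proof}
Write $g=qd-r$ with $0\leq r\leq d-1$. Then $q\geq 2$, and $q\geq 3$ if $r\geq 2$. Call $(d,r)$ {\it exceptional} if $r=d-1$ and $d\equiv 2 \pmod 3$. We apply Lemma~\ref{polylm} to the polygon $\Gamma(\beta,k)$ of Example~\ref{polygons}, with the following choices.
$$
\begin{array}{l|c|c|c}
 & N & \beta & k\\ \hline
\text{1. }\ r\leq 1 & d+q-1 & d-1 & r\\
\text{2. }\ r\geq 2,\ \text{not exceptional} & d+q-2 & d-2 & r-2\\
\text{3. }\ \text{exceptional},\ d\geq 8 & d+q-3 & d-3 & d-6\\
\text{4. }\ \text{exceptional},\ d=5 & q+2 & 1 & 0
\end{array}
$$

First, the polygon is defined, that is, $l=k+\epsilon\leq\beta$. In case 1 we have $l=2r\leq d-1$. In case 2 either $k\leq\beta-2$, or $k=\beta-1=d-3$; in the latter situation $\epsilon\leq 1$, as $(d,r)$ is not exceptional. In cases 3 and 4 we have $l=\beta-1$.

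Next we check the assumptions of Lemma~\ref{polylm}. We have $N>d$ in cases 1 and 2, and $N\geq d$ in cases 3 and 4; condition (a) follows. In case 1 the vertices with $h>0$ satisfy $i+h=d-1$, and $\alpha\leq d+1\leq N$. In the other cases the vertices with $h>0$ satisfy $i+h\leq\beta+2$, and $\alpha\leq\beta+3\leq N$. This gives (b). In cases 3 and 4 the edge of slope $-1$ has lattice length $\beta-l=1$, which gives (c).

Finally, by \eqref{deltaeq} and \eqref{genus} the genus of $X_F$ is
$$
1+d(N-1)-\binom d2-\binom\beta2-k .
$$
For $\beta=d-1,\ d-2,\ d-3$ the sum $\binom d2+\binom\beta2$ equals, respectively,
$$
d^2-2d+1,\qquad d^2-3d+3,\qquad d^2-4d+6 .
$$
So the genus is $qd-r$ in cases 1 and 2, and $qd-d+1$ in case 3. In case 4 it is $1+5(q+1)-10=5q-4$. In all cases it is equal to $g$.
\end{proof}

\begin{example}
Let $d=3$ and $g=5$. Then $N=4$ and $\Gamma$ is the segment from $(0,2)$ to $(4,0)$, so $F=1+f_3\cdot(ay^3+by^4)$ with $a$ and $b$ general. The curve $C$ has arithmetic genus $10$, an ordinary triple point at $(T,0)$, and a tacnode at $(0,\infty)$. Its geometric genus is $10-3-2=5$.
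\end{example}

\subsection{Proof of Theorem~\ref{main}}
\label{proofmain}
We prove the following more precise statement.

\begin{thm}
\label{mainp}
Let $d\geq 2$. For all but finitely many primes $p$, and for every $g\geq d$, there exists a smooth, projective, geometrically connected curve $X$ over $\Q$, of genus $g$ and with a rational point, such that
\begin{enumerate}[{\rm (A)}]
\item $\gon_K(X)=d$ for every subfield $K\subset\Qnr$;
\item $\mdd_K(X)=d$ for every number field $K\subset\Qnr$.
\end{enumerate}
\end{thm}
\begin{proof}
If $d=2$ take the hyperelliptic curve $v^2=u^{2g+1}+1$ and use \eqref{basic}.

Let $d\geq 3$ and let $p$ be good. By Propositions~\ref{small} and~\ref{large} there is a $p$-adapted polynomial $F$ such that $X=X_F$ has genus $g$, a rational point, and gonality at most $d$ over $\Q$. By Theorem~\ref{lower}~(A), for every subfield $K\subset\Qnr$ we have
$$
d\leq\gon_{\Qnr}(X)\leq\gon_K(X)\leq\gon_{\Q}(X)\leq d .
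$$
If $K$ is a number field, then $\mdd_K(X)\leq d$ by \eqref{basic}, and $\mdd_K(X)\geq d$ by Theorem~\ref{lower}~(B).
\end{proof}

A given number field is unramified at all but finitely many primes $p$, and for those primes it embeds in $\Qnr$. Hence Theorem~\ref{mainp} implies Theorem~\ref{main}.
\qed

\begin{remark}
If $d>\lfloor (g+3)/2\rfloor$, the gonality of $X$ drops over some number field, by the Brill--Noether existence theorem. So in this range the curve in Theorem~\ref{main} must depend on $K$. By Theorem~\ref{mainp}, a number field over which the gonality drops is ramified at every prime over $p$.
\end{remark}

\end{document}
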